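# Dislocation densities in a bounded channel: well-posedness for all admissible data, relaxation to equilibrium, and the case ε = 0

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $I=(0,1)$, $\varepsilon\ge0$, $\tau\in\mathbb R$, $D=1+\varepsilon$ and $a=\tau/D$. We study $U=(\rho,\kappa)$ solving

$$
\begin{gathered}
\kappa_t=\varepsilon\kappa_{xx}+\frac{\rho_x\rho_{xx}}{\kappa_x}-\tau\rho_x,\qquad \rho_t=D\rho_{xx}-\tau\kappa_x,\\
U(0,t)=(0,0),\qquad U(1,t)=(0,1).
\end{gathered}\tag{1.1}
$$

The functions $\theta^\pm=\kappa_x\pm\rho_x$ are the two dislocation densities, normalized to have mass one. The case $\varepsilon=0$ is the model of Groma, Csikor and Zaiser [4].

### Previous results

Call a datum $U^0$ *regular* if it is $C^\infty$ on $\bar I$, satisfies the boundary conditions, and

$$
\kappa^0_x>|\rho^0_x|\ \text{ on }\bar I,\qquad D\rho^0_{xx}=\tau\kappa^0_x,\quad D\kappa^0_{xx}=\tau\rho^0_x\ \text{ on }\partial I .
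$$

**Theorem 0 (Ibrahim, Jazar, Monneau [1]).** *For $\varepsilon>0$ and a regular datum, (1.1) has a unique global solution that is $C^\infty$ on $\bar I\times(0,\infty)$ and belongs to $C^{3+\alpha,(3+\alpha)/2}(\bar I\times[0,T])$ for all $T$ and all $\alpha\in(0,1)$. It satisfies $\kappa_x>|\rho_x|$ on $\bar I\times[0,\infty)$.*

The bounds in [1] depend on the datum and deteriorate triple-exponentially in time. For $\varepsilon=0$, the same authors [2] obtained a continuous weak solution from smooth data by compactness, without uniqueness. Ibrahim [3] proved existence and uniqueness in the decoupled case $\varepsilon=\tau=0$. These are the strongest results on (1.1) that I know of. I could not search the literature, and references other than [1] are cited from memory.

### New results

Call $U^0$ *admissible* if both functions $\kappa^0\pm\rho^0$ are nondecreasing on $I$ with values in $[0,1]$. The initial densities are then **arbitrary probability measures on $\bar I$**. They may have atoms, and they may both vanish on intervals, where the equation is singular.

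For $\varepsilon>0$, a *classical solution* is a solution $U\in C^\infty(\bar I\times(0,\infty))$ of (1.1) with $\kappa_x>|\rho_x|$ on that set. It has datum $U^0$ if $U(t)\to U^0$ in $L^1(I)$ as $t\downarrow0$.

Let $U_*$ be the stationary solution with densities $\theta_*^\pm=e^{\pm ax}/\int_0^1e^{\pm ay}dy$.

**Theorem 1.** *Let $\varepsilon>0$ and $\tau\in\mathbb R$.*

**(a)** *Every admissible datum has exactly one classical solution. Conversely, every classical solution has a datum, and this datum is admissible. Convergence of data in $L^1$ implies convergence of solutions in $C^\infty_{\rm loc}(\bar I\times(0,\infty))$.*

**(b)** *There is $C=C(\varepsilon,\tau)$ such that every classical solution satisfies*

$$
e^{-C(1+1/t)}\le\kappa_x\pm\rho_x\le C(1+t^{-1/2})\qquad(t>0).
$$

*For $t\ge t_0>0$, each derivative of $U$ is bounded independently of the solution.*

**(c)** *For every $n$ there is $C_n=C_n(\varepsilon,\tau)$ such that every classical solution satisfies*

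$$
\|U(t)-U_*\|_{C^n(\bar I)}\le C_n\,e^{-\varepsilon(\pi^2+a^2/4)t}\qquad(t\ge1).
$$

Thus the smoothness, compatibility and strict positivity assumptions of Theorem 0 are all removed, and the class of data cannot be enlarged. When $\tau=0$ and $\rho=0$, the function $\kappa_x$ solves the Neumann heat equation. This shows that for $\tau=0$ the orders $e^{-C/t}$ and $t^{-1/2}$ in (b), and the rate in (c), are optimal.

For $\varepsilon=0$ the system reads

$$
\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x.\tag{1.2}
$$

A *BV solution* is a pair $U\in C(\bar I\times[0,\infty))$ taking the initial and boundary values, such that:

- on $\bar I\times(0,\infty)$, $\rho$ is $C^1$ and $\kappa$ is locally Lipschitz;
- for every $T$, $\kappa_x\in L^\infty(0,T;BV)$, $\rho_t\in L^2(0,T;H^1_0)$, and $\operatorname{ess\,inf}_{I\times(0,T)}(\kappa_x-|\rho_x|)>0$;
- as in [2], the first equation holds in the viscosity sense and the second in distributions.

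**Theorem 2.** *Let $\tau\in\mathbb R$. Suppose $U^0$ satisfies the boundary conditions, $\rho^0\in H^2(I)$, $\kappa^0_x\in BV(I)$, and $\operatorname{ess\,inf}(\kappa_x^0-|\rho^0_x|)>0$. Then (1.2) has exactly one global BV solution $U$ with datum $U^0$.*

*As $\varepsilon\downarrow0$, the whole family of classical solutions with datum $U^0$ converges to $U$, uniformly on bounded time intervals. As $t\to\infty$, $U(t)$ converges exponentially in $L^1$ to an admissible pair satisfying $\rho_{xx}=\tau\kappa_x$.*

Theorem 2 does not cover the degenerate data allowed in [2], and its uniqueness statement is within the class of BV solutions.

**Methods and credit.** The minimum principle (3.4) sharpens the comparison principle of [1], and an $L\log L$ entropy appears in [2]. Using logarithmic integrals to prove positivity goes back to Nash and Moser. Estimating distances along paths of solutions is familiar from Bressan's work on conservation laws, and the Osgood argument in Section 6 is in the spirit of Yudovich. The main new ingredients are the entropy identity (3.6) and the weighted estimate of Proposition 5.2.

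## 2. Notation and linear estimates

Write $u=\kappa_x$, $v=\rho_x$, $w=v/u$ and $b=v_x/u$, so that $|w|<1$. In Sections 2–5, $\varepsilon>0$ is fixed, and constants depend only on $\varepsilon,\tau$ unless stated otherwise.

For two solutions put $(R,K)=U_1-U_2$. Since $(w_1-w_2)u_2=R_x-w_1K_x$,

$$
\begin{aligned}
R_t-DR_{xx}&=-\tau K_x,\\
K_t-\varepsilon K_{xx}+w_1b_2K_x&=w_1R_{xx}+(b_2-\tau)R_x .
\end{aligned}\tag{2.1}
$$

Write $\mathcal C^\alpha$ for the parabolic Hölder space $C^{\alpha,\alpha/2}$. We use the following standard facts about $f_t-df_{xx}=F$, $d>0$, on an interval [5, Chapters II and IV].

- With homogeneous Dirichlet or Neumann conditions and $1<p<\infty$, the $W^{2,1}_p$ norm of $f$ is controlled by $\|F\|_{L^p}$ and the initial datum. With zero initial and Dirichlet data, $\|f_t\|_{L^p}\le C_p\|F\|_{L^p}$. This constant is independent of the time interval and hence, by rescaling time, of $d$.
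- $W^{2,1}_4\subset\mathcal C^{5/4}$.
- For compatible Dirichlet data and noninteger $\alpha>0$, the $\mathcal C^{2+\alpha}$ norm of $f$ is controlled by $\|F\|_{\mathcal C^\alpha}$ and the data (Schauder estimates).

Let $S(\sigma)$ be the Dirichlet heat semigroup on $I$, with kernel $G(x,y,\sigma)$. Odd reflection gives, for bounded $\sigma$,

$$
\begin{aligned}
\|\partial_x^nS(\sigma)f_x\|_\infty&\le C\sigma^{-(n+1)/2}\|f\|_\infty&&(n=0,1),\\
\|\partial_xS(\sigma)f\|_\infty&\le C\sigma^{-1/2-1/(2p)}\|f\|_p&&(p=2,\infty).
\end{aligned}\tag{2.2}
$$

If $f=0$ on $\partial I$, it also gives

$$
\|\partial_xS(\sigma)f\|_\infty\le C\sigma^{-1/20}\|f\|_{C^{9/10}},\qquad
\|\partial_x^2S(\sigma)f\|_1\le C\sigma^{-1/2}\|f_x\|_1.\tag{2.3}
$$

**Lemma 2.1.** *Let $0<r\le1/4$, $x_0\in\bar I$, and $Q_r=(\bar I\cap[x_0-r,x_0+r])\times[t_0-r^2,t_0]$. Let $R,K$ be smooth on $Q_r$, bounded by $M$, and independent of $t$ where $x\in\partial I$. Suppose*

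$$
R_t-DR_{xx}=-\tau K_x,\qquad |K_t-\varepsilon K_{xx}|\le|R_{xx}|+\Lambda r^{-1}(|R_x|+|K_x|).
$$

*Rescale $Q_r$ parabolically to unit size. On the image of $Q_{r/4}$, the norms of $K$ in $W^{2,1}_4\cap\mathcal C^{5/4}$ and of $R$ in $\mathcal C^{9/4}$ are at most $C(\Lambda)M$. In particular, $r|K_x|+r^2|R_{xx}|\le C(\Lambda)M$ at $(x_0,t_0)$.*

*Proof.* After rescaling, the hypotheses hold with $r=1$ and with $\tau$ replaced by $\tau r$, on an interval of length between 1 and 2. At most one endpoint comes from $\partial I$. Subtract constants so that $R=K=0$ there.

Let $0\le\zeta\le1$ be a cutoff equal to 1 on the half-size cylinder and vanishing near the bottom and near $|x-x_0|=1$. Using space-time norms, put $X=\|\zeta R_x\|_4+\|\zeta K_x\|_4$. The $W^{2,1}_4$ estimate, applied first to $\zeta^2R$ and then to $\zeta^2K$, gives

$$
\|\zeta^2f\|_{W^{2,1}_4}+\|\zeta^2f_{xx}\|_4\le C(X+M),\qquad f=R,K.
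$$

Integration by parts gives

$$
\iint\zeta^4f_x^4=-\iint f\,(3\zeta^4f_x^2f_{xx}+4\zeta^3\zeta_xf_x^3)\le CMX^2(X+M).
$$

Hence $X\le CM$. The embedding bounds $R$ and $K$ in $\mathcal C^{5/4}$ on the half-size cylinder. The Schauder estimate for $R$, with a further cutoff, finishes the proof. ∎

## 3. Estimates independent of the datum

Let $U$ be a classical solution. Then $|\rho|,|\kappa|\le1$. Lemma 2.1 with $r=\frac14\min(1,\sqrt t)$ gives

$$
u\le C(1+t^{-1/2}),\qquad |v_x|\le C(1+t^{-1}).\tag{3.1}
$$

Define $s,\phi$ by $\theta^\pm=e^{s\pm\phi}$, and put

$$
z=e^s=\sqrt{u^2-v^2},\qquad \Gamma=s_x^2+\phi_x^2,\qquad q=\varepsilon\phi_x+b-\tau .
$$

Then $w=\tanh\phi$ and $b=\phi_x+ws_x$. We have $\theta^\pm_t=J^\pm_x$, where

$$
J^\pm=(\kappa\pm\rho)_t=\varepsilon\theta_x^\pm\pm(b-\tau)\theta^\pm=(\varepsilon s_x\pm q)\theta^\pm
$$

vanishes on $\partial I$. Consequently

$$
\begin{gathered}
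s_t=\varepsilon s_{xx}+\varepsilon s_x^2+q\phi_x,\qquad \phi_t=q_x+qs_x+\varepsilon s_x\phi_x,\\
s_x=q=0\quad\text{on }\partial I.
\end{gathered}\tag{3.2}
$$

Substituting $\phi_x=b-ws_x$, we can write the first equation in two ways:

$$
s_t-\varepsilon s_{xx}+wb\,s_x=\varepsilon\Gamma+b^2-\tau\phi_x,\tag{3.3a}
$$

$$
s_t-\varepsilon s_{xx}-\gamma s_x=Db^2-\tau b,\tag{3.3b}
$$

where $\gamma$ is a smooth function. Since $Db^2-\tau b\ge-\tau^2/(4D)$, the Neumann minimum principle gives

$$
\min s(\cdot,t)\ge\min s(\cdot,t')-\frac{\tau^2}{4D}(t-t')\qquad(t\ge t').\tag{3.4}
$$

The next lemma shows that positivity is also created from nothing.

**Lemma 3.1.** *For $0<t\le1$,*

$$
\int_{t/4}^t\!\int_I\Gamma\le C/t,\qquad s(\cdot,t)\ge-C/t.\tag{3.5}
$$

*Proof.* We have $\log(u+z)=s+\log(1+\cosh\phi)$. The first two derivatives of $\log(1+\cosh\phi)$ in $\phi$ are $\xi=\tanh(\phi/2)$ and $(1-\xi^2)/2$. Since $w=2\xi/(1+\xi^2)$,

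$$
\tfrac{1+\xi^2}2\phi_x+\xi s_x=\tfrac{1+\xi^2}2\,b .
$$

Using (3.2) and integrating by parts, we obtain

$$
\begin{aligned}
\frac d{dt}\int\log(u+z)
&=\int\varepsilon(s_x^2+\xi s_x\phi_x)+q\Big(\tfrac{1+\xi^2}2\phi_x+\xi s_x\Big)\\
&=\int\varepsilon(s_x+\xi\phi_x)^2+\varepsilon\tfrac{1-\xi^2}2\phi_x^2+\tfrac{1+\xi^2}2\,b(b-\tau)\\
&\ge\frac14\int b^2-\frac{\tau^2}2 .
\end{aligned}\tag{3.6}
$$

Also

$$
\frac d{dt}\int s=\int\varepsilon\Gamma+(b-\tau)\phi_x\ge\frac\varepsilon2\int\Gamma-\frac1\varepsilon\int(b^2+\tau^2).
$$

Thus $E=-\int s-\frac4\varepsilon\int\log\frac{u+z}2$ satisfies

$$
E'\le-\frac\varepsilon2\int\Gamma+\frac{3\tau^2}\varepsilon.\tag{3.7}
$$

Since $z\le(u+z)/2\le u$ and $\int u=1$, we have $0\le E\le(1+4/\varepsilon)\|s\|_\infty$, the first inequality by Jensen. Each of $s\pm\phi$ vanishes somewhere, because $\int\theta^\pm=1$. Hence $\|s\|_\infty^2\le\int\Gamma$.

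It follows that $E'\le-cE^2+C$. Therefore $E(t)\le C(1+1/t)$, whatever the behaviour of $E$ near zero. Integrating (3.7) proves the first bound in (3.5). That bound provides $t'\in[t/4,t]$ with $\|s(t')\|_\infty\le C/t$, and (3.4) proves the second. ∎

**Proof of Theorem 1(b).** For $t\le1$, combine (3.1), (3.5) and $\theta^\pm=z^2/\theta^\mp$. For $t\ge1$, translate time.

On unit time intervals in $t\ge t_0$, Lemma 2.1 bounds $\kappa$ in $\mathcal C^{5/4}$ and $\rho$ in $\mathcal C^{9/4}$. Since $u$ is bounded below, $\rho_x\rho_{xx}/\kappa_x$ is bounded in $\mathcal C^{1/4}$. Schauder estimates with time cutoffs, applied alternately to $\kappa$ and $\rho$, now bound all derivatives. ∎

**Lemma 3.2.** *Every classical solution satisfies $\|U(t)-U(t')\|_1\le C|t-t'|^{1/2}$.*

*Proof.* Translate time so that $t'=0$ and $U$ is smooth up to time zero. We may assume $0<t\le1$. Write $\rho=S(Dt)\rho(0)+\tilde\rho$. By (3.1) and $\int u=1$,

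$$
\int_0^1\|\tilde\rho_{xx}\|_2^2\le C\int_0^1\|u\|_2^2\le C\int_0^1\|u\|_\infty\le C .
$$

With (2.3), this gives $\int_0^t\|\rho_{xx}\|_1\le C\sqrt t$. So $\rho$ and $\kappa-x$ solve Dirichlet heat equations whose sources have $L^1(I\times(0,t))$ norm at most $C\sqrt t$. Their initial values $f$ satisfy $\|f_x\|_1\le2$, so $\|S(\sigma)f-f\|_1\le C\sqrt\sigma$ by (2.3). Duhamel's formula concludes the proof. ∎

## 4. Existence and relaxation

**Existence and initial traces.** In terms of densities, the compatibility conditions read $\theta_x^\pm=\pm a\theta^\pm$ on $\partial I$. Given an admissible datum, approximate its two measures weakly by probability densities $f_n^\pm\in C_c^\infty(I)$. The densities

$$
(1-\tfrac1n)f_n^\pm+\tfrac1n\theta_*^\pm
$$

define regular data converging to $U^0$ in $L^1$. By part (b), a subsequence of the solutions given by Theorem 0 converges in $C^\infty_{\rm loc}(\bar I\times(0,\infty))$ to a classical solution. By Lemma 3.2, its datum is $U^0$.

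Lemma 3.2 also shows that every classical solution has an $L^1$ limit at $t=0$. This limit is admissible because each $U(t)$ is. Once uniqueness is proved, the same compactness argument gives continuous dependence.

**Proof of Theorem 1(c).** Put $f^\pm=\theta^\pm/\theta_*^\pm$ and $H=\sum_\pm\int\theta^\pm\log f^\pm$. Since $\tau=a+\varepsilon a$,

$$
J^\pm=\varepsilon\theta^\pm(\log f^\pm)_x\pm(b-a)\theta^\pm .
$$

Therefore

$$
H'=-\varepsilon\sum_\pm\int\theta_*^\pm\frac{(f_x^\pm)^2}{f^\pm}-2\int u(b-a)^2 .
$$

The first nonzero Neumann eigenvalue of $-\partial_x^2\mp a\partial_x$ is $\lambda_1=\pi^2+a^2/4$. Hence $\int\theta_*^\pm(f^\pm_x)^2\ge\lambda_1\int\theta_*^\pm(f^\pm-1)^2$. Also $f\log f-f+1\le(f-1)^2/(2\min(f,1))$. It follows that

$$
H'\le-2\varepsilon\lambda_1\,\vartheta(t)H,\qquad \vartheta=\frac{\min_{x,\pm}f^\pm}{\max_{x,\pm}f^\pm}.
$$

For $t\ge1$, part (b) bounds $\vartheta$ below and makes $H$ comparable to $\sum\|f^\pm-1\|_2^2$. So $H$ decays exponentially. By interpolation with the derivative bounds, so does $1-\vartheta$. Thus $\int_1^\infty(1-\vartheta)\le C$, which improves the decay to $H\le Ce^{-2\varepsilon\lambda_1t}$.

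This proves (c) for $n=0$. The difference $U-U_*$ solves the linear system (2.1), whose coefficients are bounded with all derivatives for $t\ge1/2$. Lemma 2.1 and Schauder estimates give the same rate in every $C^n$. ∎

## 5. Uniqueness

We prove a stability estimate for regular solutions that does not deteriorate as the data become rough or degenerate. Define

$$
\|(R,K)\|_*=\|R\|_{C^{9/10}(\bar I)}+\|K\|_\infty .
$$

The equations are homogeneous of degree one. Let $\mathcal R$ be the convex set of all $MU^0$ with $U^0$ regular and $1\le M\le2$. We call the corresponding solutions *regular*. The estimates of Section 3 hold for them, since multiplication by $M$ adds $\log M$ to $s$ and leaves $w,b,\phi,\Gamma$ unchanged.

**Lemma 5.1.** *Along a segment of data in $\mathcal R$, the solution varies continuously in $C^{2,1}(\bar I\times[0,1])$, and $u$ has a positive lower bound on $\bar I\times[0,1]$.*

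*Proof.* Here constants may depend on the segment. The lower bound follows from (3.4). The argument of Lemma 2.1, with $\zeta=1$ and the initial norms included, bounds $\rho$ and $\kappa-Mx$ in $W^{2,1}_4$. The compatibility conditions hold, so Schauder estimates bound first $\rho$ and then $\kappa$ in $\mathcal C^{9/4}$.

By Arzelà–Ascoli, it remains to show that $C^{2,1}$ solutions with $u>0$ are determined by their data. Test (2.1) with $R$ and $K$, integrating $w_1R_{xx}K$ by parts. This gives

$$
\tfrac d{dt}\|R\|_2^2+\|R_x\|_2^2\le C\|K\|_2^2,\qquad \tfrac d{dt}\|K\|_2^2\le C(\|K\|_2^2+\|R_x\|_2^2),
$$

and Gronwall's lemma applies to a linear combination. ∎

**Proposition 5.2.** *Let $U_1,U_2$ be regular solutions, and let unindexed quantities refer to $U_2$. Suppose $s(\cdot,0)\ge-L$ with $L\ge1$, and*

$$
|(w_1-w)b|+|(w_1-w)_x|\le1\quad\text{on }\bar I\times[0,1].\tag{5.1}
$$

*Then*

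$$
\sup_{t\le1}\|U_1(t)-U_2(t)\|_\infty\le e^{C\sqrt L}\,\|U_1(0)-U_2(0)\|_* .
$$

*Proof.* Let $(R,K)=U_1-U_2$, and let $k_0$ be the constant value of $K$ at $x=1$. Then $P=K-k_0x$ vanishes on $\partial I$. Set

$$
m(t)=\|R(0)\|_{C^{9/10}}+|k_0|+\max_{t'\le t}\|P(t')\|_\infty .
$$

We may assume $m(0)>0$. Fix $0<t\le1$ and $0<h\le t/2$, and write

$$
m=m(t),\qquad \ell=L^{2/5}t^{-3/5}\ge1.
$$

On $[0,t]$ we have $|K|\le m$. Duhamel's formula and (2.2) give $|R|\le Cm$.

*Step 1: pointwise bounds.* On $[t/4,t]$, estimates (3.1), (3.4) and (3.5) give

$$
-C\min(L,1/t)\le s\le C+\log(1/t).
$$

Thus $|s|\le C\ell$ and $|b|\le Ct^{-1}e^{-s}\le e^{C\ell}$ there. Apply Lemma 2.1 to (2.1) with $r=e^{-C'\ell}$ and $C'$ large. This yields

$$
|s|\le C\ell,\qquad |P_x|\le e^{C\ell}m\qquad\text{on }[t/2,t].\tag{5.2}
$$

Put $\beta=w_1b$ and $\mathcal L=\partial_t-\varepsilon\partial_x^2+\beta\partial_x$. By (2.1),

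$$
\mathcal LP=(w_1R_x)_x+g,\qquad g=(b-\tau-w_{1,x})R_x-\beta k_0 .\tag{5.3}
$$

We have $b^2\le2\Gamma$ and $|w_x|\le|\phi_x|$. So (5.1) and (3.3a) imply

$$
\beta^2\le2\Gamma,\qquad |g|\le C(1+\Gamma)^{1/2}(|R_x|+m),\qquad \mathcal Ls\ge\tfrac\varepsilon2\Gamma-C.\tag{5.4}
$$

*Step 2: we claim that*

$$
\int_{t-h}^t\|R_x\|_\infty^2\le Ch^{9/10}m^2.\tag{5.5}
$$

Testing the $R$ equation with $R$ gives $\int_0^t\|R_x\|_2^2\le Cm^2$. Testing (5.3) with $P$ gives

$$
\tfrac d{dt}\|P\|_2^2+\varepsilon\|P_x\|_2^2\le Cm^2\int_I(1+\Gamma)+C\|R_x\|_2^2 .
$$

By (3.5), it follows that $\int_{t/4}^t\|K_x\|_2^2\le Cm^2/t$.

For $t'\in[t-h,t]$, use

$$
R_x(t')=\partial_xS(Dt')R(0)-\tau\int_0^{t'}\partial_xS(D\sigma)K_x(t'-\sigma)\,d\sigma .
$$

Split the integral at $\sigma=h^4$. Since $t'\ge h$, (2.2) and (2.3) give

$$
\|R_x(t')\|_\infty\le Cm\Big(h^{-1/20}+\log\frac1h\Big)+C\int_0^{h^4}\sigma^{-3/4}\|K_x(t'-\sigma)\|_2\,d\sigma .
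$$

In the last term $t'-\sigma\ge t/4$. By Minkowski's inequality, its $L^2(t-h,t)$ norm is at most $Chm\,t^{-1/2}\le Cm\sqrt h$. This proves (5.5).

*Step 3: a weighted exponential integral.* For $\lambda,\nu>0$, set

$$
\Psi^\pm=\pm\lambda P-\nu s,\qquad Z=\sum_\pm\int_Ie^{\Psi^\pm}.
$$

By (5.3) and integration by parts,

$$
Z'=\sum_\pm\int_I e^{\Psi^\pm}\Big[-\varepsilon(\Psi^\pm_x)^2-(\beta\pm\lambda w_1R_x)\Psi^\pm_x\pm\lambda g-\nu\mathcal Ls\Big].
$$

Indeed, $P=s_x=0$ on $\partial I$, so the boundary terms are $\pm\lambda e^{-\nu s}(\varepsilon P_x+w_1R_x)$ and cancel in the sum.

By Young's inequality and (5.4), the bracket is at most

$$
C_1(1+\Gamma)+C_1\lambda^2(R_x^2+m^2)-\nu\big(\tfrac\varepsilon2\Gamma-C\big),
$$

with $C_1$ independent of $\lambda$ and $\nu$. Choose $\nu=2C_1/\varepsilon$. The terms containing $\Gamma$ cancel, leaving

$$
(\log Z)'\le C+C\lambda^2(\|R_x\|_\infty^2+m^2).\tag{5.6}
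$$

At each time in $[t/2,t]$, (5.2) gives

$$
\lambda\|P\|_\infty-C\ell-\log(2+\lambda\|P_x\|_\infty)\le\log Z\le\lambda\|P\|_\infty+C\ell .
$$

For the lower bound, integrate over an interval of length $(2+\lambda\|P_x\|_\infty)^{-1}$ adjacent to a maximum point of $|P|$.

Take $\lambda=m^{-1}\sqrt{\ell/h}$. By (5.2), the logarithm on the left is at most $C\ell h^{-1/10}$. Integrating (5.6) and using (5.5), we obtain

$$
\lambda\big(\|P(t')\|_\infty-\|P(t-h)\|_\infty\big)\le C\ell h^{-1/10}\qquad(t-h\le t'\le t).
$$

Dividing by $\lambda$ gives

$$
m(t)\le m(t-h)+C_2\,h^{2/5}L^{1/5}t^{-3/10}\,m(t).\tag{5.7}
$$

*Step 4: iteration.* Let $N=\max\{2,(2C_2)^{5/2}\}\sqrt L$ and $h=t/N$. The coefficient of $m(t)$ on the right of (5.7) is then at most $\frac12t^{1/10}$. Hence

$$
m(t)\le \exp(t^{1/10})\,m\big((1-1/N)t\big).
$$

Iterating from $t=1$ and using the continuity of $m$ at zero,

$$
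m(1)\le m(0)\exp\sum_{n\ge0}(1-1/N)^{n/10}\le e^{10N}m(0).
$$

Since $m(0)\le3\|U_1(0)-U_2(0)\|_*$, the proposition follows. ∎

**Proposition 5.3.** *Let $U_1^0,U_2^0$ be regular data with $\delta=\|U_1^0-U_2^0\|_*\in(0,1]$. Then*

$$
\sup_{t\le1}\|U_1(t)-U_2(t)\|_\infty\le C\delta\,e^{C\sqrt{\log(1/\delta)}},\qquad C=C(\varepsilon,\tau).
$$

*Proof.* Consider a segment of data in $\mathcal R$ on which $s(\cdot,0)\ge-L$. By Lemma 5.1, consecutive points of a sufficiently fine subdivision satisfy (5.1). Summing Proposition 5.2 over the subdivision shows that its conclusion holds for the endpoints of the segment, without assuming (5.1).

Now join the two data by the path

$$
U_1^0\ \longrightarrow\ U_1^0+\delta U_*\ \longrightarrow\ U_2^0+\delta U_*\ \longrightarrow\ U_2^0 .
$$

On the middle segment $\theta^\pm\ge c\delta$, so we may take $L=C+\log(1/\delta)$.

Split each outer segment into the pieces $U_i^0+\eta U_*$ with $2^{-n-1}\delta\le\eta\le2^{-n}\delta$. The $n$th piece has length at most $C2^{-n}\delta$, and on it we may take $L=C+n+\log(1/\delta)$. Lemma 5.1 gives continuity at $\eta=0$. The total is therefore at most

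$$
C\delta\sum_{n\ge0}2^{-n}e^{C\sqrt{C+n+\log(1/\delta)}}\le C\delta e^{C\sqrt{\log(1/\delta)}}.\qquad∎
$$

**Lemma 5.4.** *If two classical solutions have the same datum, then $\|U_1(t)-U_2(t)\|_*\to0$ as $t\downarrow0$.*

*Proof.* Interpolation in (2.2) gives $\|S(\sigma)f_x\|_{C^{9/10}}\le C\sigma^{-19/20}\|f\|_\infty$. Since $|\kappa_i|\le1$, Duhamel's formula yields

$$
\|\rho_i(t)-S(Dt)\rho^0\|_{C^{9/10}}\le Ct^{1/20}.\tag{5.8}
$$

This handles $R$.

Suppose that $\mu=\limsup_{t\downarrow0}\|K(t)\|_\infty>0$. Exchanging the solutions if necessary, choose $t_n\to0$ and $x_n\to x_*$ with $K(x_n,t_n)\to\mu$. Since $K=0$ on $\partial I$, (3.1) gives $\operatorname{dist}(x_n,\partial I)\ge c\mu\sqrt{t_n}$ for large $n$.

The functions $U_i(x_n+\sqrt{t_n}\,y,\,t_nt)$ solve the system with $\tau$ replaced by $\tau\sqrt{t_n}$. Along a subsequence, their spatial domains converge to an unbounded open interval $I_\infty$ containing $0$. By Lemma 2.1, we may assume that they converge locally uniformly on $I_\infty\times(0,\infty)$, together with $\kappa_y$, $\rho_y$ and $\rho_{yy}$. Denote the limits by bars.

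By (5.8), the two first components have the same limit $\bar\rho$. The odd 2-periodic extension of $\rho^0$ is locally BV, so it has one-sided limits at $x_*$. Along a further subsequence, its rescalings converge boundedly almost everywhere to a constant or to a step function with one jump. The function $\bar\rho$ is the heat evolution of this limit. Hence $\bar v=\bar\rho_y$ is either identically zero or nowhere zero.

In the first case, $|w_i|\le1$ shows that $\bar K_t=\varepsilon\bar K_{yy}$. In the second case $\bar u_i\ge|\bar v|>0$, and

$$
\bar K_t-\varepsilon\bar K_{yy}+\frac{\bar v\bar v_y}{\bar u_1\bar u_2}\bar K_y=0,
$$

with a locally Hölder coefficient. In both cases $\bar K\le\mu=\bar K(0,1)$. The strong maximum principle gives $\bar K(\cdot,1)\equiv\mu$ on $I_\infty$.

On the other hand, Lemma 3.2 gives $\|K(t_n)\|_1\le C\sqrt{t_n}$, so $\bar K(\cdot,1)\in L^1(I_\infty)$. This is impossible, since $I_\infty$ is unbounded. ∎

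**End of the proof of Theorem 1.** Let $U_1,U_2$ be classical solutions with the same datum. For $t_0>0$, the boundary conditions in (3.2) give $s_x=0$ and $\phi_x=a$ on $\partial I$. So $U_i(t_0)$ is a regular datum, and $U_i(t_0+\cdot)$ is its solution from Theorem 0.

Apply Proposition 5.3 to these data and let $t_0\downarrow0$. Lemma 5.4 gives $U_1=U_2$ for $t\le1$. Theorem 0 gives equality afterwards. ∎

## 6. Proof of Theorem 2

In this section constants may depend on $T$, $\tau$ and $U^0$, but not on $\varepsilon\in(0,1]$.

### Uniform estimates

For each $\varepsilon$, we first approximate $U^0$ by regular data with uniform bounds on $\|v_x\|_2$, $\|u_x\|_1$ and $1/\theta^\pm$. Reflect the densities evenly and mollify them, obtaining $\tilde\theta_n^\pm$ with zero derivative on $\partial I$. Then add smooth functions $\chi_n^\pm$ of mean zero such that

$$
\chi_n^\pm=0,\quad(\chi_n^\pm)'=\pm a\tilde\theta_n^\pm\ \text{ on }\partial I,\qquad \|(\chi_n^\pm)'\|_\infty\le C,\qquad\|\chi_n^\pm\|_\infty\to0.
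$$

By continuous dependence, it suffices to prove the following estimates for these regular data.

By (3.4), $u\ge z\ge c>0$ on $[0,T]$. The functions $j=\rho_t$ and $k=\kappa_t$ vanish on $\partial I$ and satisfy

$$
j_t=Dj_{xx}-\tau k_x,\qquad k=\varepsilon u_x+\frac{wj}D-\varepsilon av,\qquad u_t=k_x .\tag{6.1}
$$

Testing the first two equations with $j$ and $k$ respectively gives

$$
\tfrac d{dt}\|j\|_2^2+\|j_x\|_2^2\le\tau^2\|k\|_2^2,\qquad
\varepsilon\tfrac d{dt}\|u\|_2^2+\|k\|_2^2\le2\|j\|_2^2+2\tau^2\varepsilon\|u\|_2^2 .
$$

Gronwall's lemma for $\|j\|_2^2+(1+\tau^2)\varepsilon\|u\|_2^2$ yields

$$
\sup_{t\le T}\|j\|_2^2+\int_0^T\big(\|j_x\|_2^2+\|k\|_2^2\big)\le C.\tag{6.2}
$$

Put $A(t)=1+\|j_x\|_2^2$, and let $\Sigma=Db^2-\tau b$ be the source in (3.3b). Since $b=a+j/(Du)$, we have $\|\Sigma\|_\infty\le CA$. The maximum principle gives $s\le C$.

The function $v$ has mean zero, and $v_x=(j+\tau u)/D$ is bounded in $L^1(I)$. So $v$ is bounded, and hence so is $u=\sqrt{z^2+v^2}$. Thus

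$$
c\le\theta^\pm\le C,\qquad\|v_x\|_2\le C.\tag{6.3}
$$

Next, $p=s_x$ solves $p_t=\varepsilon p_{xx}+(\gamma p)_x+\Sigma_x$ and vanishes on $\partial I$. We have

$$
|\Sigma_x|\le C(1+|j|)(|j_x|+|j||u_x|),\qquad uu_x=z^2p+vv_x .
$$

Testing with approximations of $\operatorname{sgn}p$ gives

$$
\tfrac d{dt}\|p\|_1\le\|\Sigma_x\|_1\le CA(t)(1+\|p\|_1).
$$

Therefore

$$
\sup_{t\le T}\|u_x\|_1\le C.\tag{6.4}
$$

Finally, (6.2) bounds $j$ in $L^4(I\times(0,T))$. By (6.1), $t(\kappa-x)$ solves a heat equation with diffusivity $\varepsilon$, zero data, and a source bounded in $L^4$. So $tk$ is bounded in $L^4$, uniformly in $\varepsilon$. Now

$$
(tj)_t-D(tj)_{xx}=\partial_x(Dv-\tau\kappa-\tau tk).
$$

Thus $tj$ is the $x$-derivative of the solution of a Neumann heat problem with zero datum and a source bounded in $L^4$. It follows that

$$
\|tj\|_{\mathcal C^{1/4}(\bar I\times[0,T])}\le C.\tag{6.5}
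$$

### Existence

The functions $\rho,\kappa,v$ have space derivatives bounded in $L^\infty_tL^2_x$ and time derivatives bounded in $L^2_{t,x}$ (recall that $v_t=j_x$). They are therefore equicontinuous.

Every sequence $\varepsilon\to0$ thus has a subsequence along which $\rho,\kappa,v$ converge uniformly on bounded time intervals. By (6.5), $j$ converges locally uniformly on $\bar I\times(0,\infty)$. By (6.4), $u(t)$ converges in $L^1$ for each $t$.

Let $F$ be a bounded Lipschitz function equal to $1/p$ on an interval containing the range of $u$. Then

$$
\kappa_t=\varepsilon\kappa_{xx}+D^{-1}jv\,F(\kappa_x)-\varepsilon av .
$$

This equation passes to the limit in the viscosity sense, by the stability theorem [6], and also in distributions. In particular $\kappa_t=wj$ in the limit, so $\kappa$ is locally Lipschitz for $t>0$. By (6.2)–(6.5), the limit is a BV solution.

### Uniqueness

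Let $U_1,U_2$ be BV solutions with the same datum, and let $(R,K)=U_1-U_2$. Put

$$
g_i=j_iv_i,\qquad y(t)=\|(g_1-g_2)(t)\|_\infty,\qquad Y(t)=\int_0^ty,\qquad A=1+\|j_{2,x}\|_2^2\in L^1(0,T).
$$

Since $c\le u_i\le C$, every test function touching $\kappa_i$ has its $x$-derivative in $[c,C]$ at the contact point. So $\kappa_i$ is a viscosity solution of $\kappa_t=g_iF(\kappa_x)$, with $F$ as above.

On $\bar I\times[t_0,T]$ the $g_i$ are uniformly continuous, and $F$ is bounded and Lipschitz. The standard comparison principle [6] therefore applies: a subsolution lying below a supersolution on the parabolic boundary stays below it. Compare $\kappa_1$ with

$$
\kappa_2\pm\Big(\|K(t_0)\|_\infty+\|F\|_\infty\int_{t_0}^ty\Big)
$$

and let $t_0\downarrow0$. This gives

$$
\|K(t)\|_\infty\le CY(t).\tag{6.6}
$$

Set $\Phi(r,\sigma)=\min(r/\sigma,\sigma^{-1/2})$ and $\omega(r)=r\log(e+1/r)$. Then $\int_0^T\Phi(r,\sigma)d\sigma\le C\omega(r)$. We have

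$$
R(t)=-\tau\int_0^tS(\sigma)K_x(t-\sigma)\,d\sigma.\tag{6.7}
$$

Since $K_x$ is bounded, (2.2) and (6.6) give $\|R_x(t)\|_\infty\le C\omega(Y(t))$.

Almost everywhere,

$$
K_t=\frac{g_1-g_2}{u_1}-BK_x,\qquad B=\frac{g_2}{u_1u_2},\qquad \|B(t)\|_{BV}\le CA(t).
$$

Because $K=0$ on $\partial I$, integration by parts gives

$$
S(\sigma)\partial_x(BK_x)=-\int G_yBK_y\,dy=\int K\,d(G_yB).
$$

The kernel satisfies $\|G_y\|_{L^1_y}\le C\sigma^{-1/2}$ and $\|G_y\|_\infty+\|G_{yy}\|_{L^1_y}\le C/\sigma$. Using both expressions, at any time $t'$ we get

$$
\|S(\sigma)\partial_x(BK_x)(t')\|_\infty\le CA(t')\,\Phi(Y(t'),\sigma).
$$

Since $K(0)=0$ and $\|K_t\|_\infty\in L^2(0,T)$, we may differentiate (6.7) in time, which replaces $K$ by $K_t$. Also $y\le C\|R_t\|_\infty+\|j_2\|_\infty\|R_x\|_\infty$. Hence

$$
y(t)\le C\int_0^t\frac{y(t')}{\sqrt{t-t'}}\,dt'+C\int_0^tA(t')\Phi(Y(t'),t-t')\,dt'+CA(t)\omega(Y(t)).
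$$

Integrating in time and using Fubini's theorem,

$$
Y(t)\le C\int_0^t\sigma^{-1/2}Y(t-\sigma)\,d\sigma+C\int_0^tA\,\omega(Y).
$$

For any $\sigma_0>0$, the first integral is at most $2\sqrt{\sigma_0}\,Y(t)+\sigma_0^{-1/2}\int_0^tY$. Taking $\sigma_0$ small gives

$$
Y(t)\le C\int_0^tA\,\omega(Y).
$$

Since $\int_0^1dr/\omega(r)=\infty$, Osgood's lemma gives $Y=0$. By (6.6) and (6.7), $U_1=U_2$. Uniqueness also implies convergence of the whole family as $\varepsilon\downarrow0$.

### Large time

Since $\kappa_t=wj$, the function $j\in L^2_{\rm loc}H^1_0$ solves $j_t=j_{xx}-\tau(wj)_x$, with $|w|\le1$. Let $\alpha=|\tau|+1$ and $\psi=2e^\alpha-e^{\alpha x}$. Then $\psi\ge1$, and

$$
\psi''+|\tau||\psi'|\le-\mu\psi,\qquad\mu=e^{-\alpha}/2 .
$$

Testing with approximations of $\psi\operatorname{sgn}j$ gives $\frac d{dt}\int\psi|j|\le-\mu\int\psi|j|$. As $|\kappa_t|\le|j|$, we obtain $\|U_t\|_1\le Ce^{-\mu t}$ for $t\ge1$.

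Thus $U(t)$ converges exponentially in $L^1$. Its limit is admissible and satisfies $\rho_{xx}=\tau\kappa_x$ in distributions. ∎

**Remark (smoothness fails at $\varepsilon=0$).** Take $\tau=0$, $\rho=\frac1{10}e^{-\pi^2t}\sin\pi x$ and $g=\rho_t\rho_x$. Choose a regular datum with $u(\frac14,0)=1$ and $u_x(\frac14,0)=-N$. For a smooth solution, the characteristic equations are $\dot x=g/u^2$ and $\dot u=g_x/u$, which do not involve $N$. Along the characteristic from $x=\frac14$, the derivative $p=u_x$ satisfies

$$
\dot p=\frac{2g}{u^3}p^2-\frac{2g_x}{u^2}p+\frac{g_{xx}}u .
$$

Since $g(\frac14,0)<0$, $p$ blows up in finite time when $N$ is large. So Theorem 2 cannot be strengthened to give smooth solutions.
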